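\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\dee}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AV}{\mathcal{A}}
\newcommand{\RL}{\partial_t^{\alpha}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Global Well-Posedness and Asymptotic Profiles for the\\
Two-Dimensional Time-Fractional Navier--Stokes Equations\\
with a Measure as Initial Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
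\maketitle

\begin{abstract}
We consider the time-fractional Navier--Stokes equations in the plane in vorticity form,
$\RL(\omega-\mu)+u\cdot\nabla\omega=\Delta\omega$, for any order $0<\alpha<1$.
We show that every finite signed measure $\mu$, however large, generates a unique global mild solution.
The solution map is Lipschitz on bounded sets of measures, uniformly in time.
As $t\to\infty$, the solution approaches the self-similar vortex with the same circulation, and we obtain the optimal rate when $\mu$ has a finite first moment.
These are the time-fractional counterparts of the theorems of Gallagher--Gallay and Gallay--Wayne.
Unlike for $\alpha=1$, the expansion of $t^\alpha\omega$ on compact sets retains the logarithmic potential of $\mu$.
\end{abstract}

\section{Introduction}
\label{Section:1}
We study uniqueness and large-time behavior for the Cauchy problem
\begin{equation}
\label{P}\tag{P}
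\left\{
\begin{array}{ll}
\RL(\omega-\mu)+u\cdot\nabla\omega=\Delta\omega, & x\in\R^2,\quad t>0,\vspace{5pt}\\
u=K\star\omega, & x\in\R^2,\quad t>0,\vspace{5pt}\\
\omega(0)=\mu\in\MM,
\end{array}
\right.
\end{equation}
where $0<\alpha<1$, $K(x)=x^\perp/(2\pi|x|^2)$ is the Biot--Savart kernel, and $\star$ is the convolution in space.
The space $\MM$ consists of the finite signed Borel measures on $\R^2$, with the total variation norm $\|\mu\|$.
Writing $*$ for the convolution in time over $(0,t)$, we set
$$
\RL f:=\frac{\rm d}{{\rm d}t}(g_{1-\alpha}*f),\qquad
g_\gamma(t):=\frac{t^{\gamma-1}}{\Gamma(\gamma)},\qquad
c_\alpha:=\frac1{\Gamma(1-\alpha)}.
$$
Problem \eqref{P} is the curl of the time-fractional Navier--Stokes system
$$
\RL(u-u_0)+(u\cdot\nabla)u=\Delta u-\nabla\Pi,\qquad \dv u=0.
$$

Let $G_\ell(x)=(4\pi\ell)^{-1}e^{-|x|^2/4\ell}$, and let $\Phi$ be the Wright density of order $\alpha$, recalled in Section~\ref{Section:2}.
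The two fundamental solutions of $\RL-\Delta$ are
$$
Z(t):=\int_0^\infty\Phi(\theta)G_{\theta t^\alpha}\dee\theta,\qquad
Y(t):=\alpha t^{\alpha-1}\int_0^\infty\theta\,\Phi(\theta)G_{\theta t^\alpha}\dee\theta.
$$
We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and, for a vector field $F$,
$$
\DD F(t):=\sum_{i=1}^2\int_0^t\partial_iY(t-s)\star F_i(s)\dee s.
$$
We work in the usual scale-invariant class of Kato type, with no smallness at $t=0$.

\begin{definition}
\label{Definition:1.1}
Let $0<T<\infty$. A measurable function $\omega$ is a mild solution to problem \eqref{P} on $(0,T]$ if
\begin{itemize}
\item[$({\rm i})$] $\sup_{0<t\le T}t^{\alpha/4}\|\omega(t)\|_{4/3}<\infty$,
\item[$({\rm ii})$] $\omega(t)=Z(t)\star\mu-\DD(u\omega)(t)$ for all $0<t\le T$, where $u=K\star\omega$.
\end{itemize}
It is a global mild solution if this holds for every $T$.
\end{definition}

Mild solutions of the time-fractional Navier--Stokes system were constructed by de~Carvalho-Neto and Planas \cite{CP} and by Zhou and Peng \cite{ZP1}.
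These solutions come from contraction arguments, and they are either local in time or small.
Weak solutions of finite energy were obtained in \cite{ZP2} and, for derivatives of distributed order, by Ri, Kim, and Choe \cite{RKC}, who leave their large-time behavior for future work.
Allouba \cite{Al} has proved global well-posedness for large data of finite energy in a different model, in which a fractional integral acts on the convection term.
These theories do not cover large data in $\MM$. The energy is infinite as soon as $\mu(\R^2)\ne0$, and an atom of $\mu$ does not become small on short time intervals.

The large-time behavior is well understood when the convection term is absent.
Cort\'azar, Quir\'os, and Wolanski \cite{CQW} showed that solutions of the linear equation approach a multiple of $Z$ at the scale $|x|\sim t^{\alpha/2}$, and they identified different profiles at smaller scales.
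Since $Z$ is radial, each multiple $mZ$ also solves \eqref{P}, with $\mu=m\delta_0$. It is the analogue of the Lamb--Oseen vortex.

For $\alpha=1$, global solutions with data in $\MM$ were constructed by Cottet \cite{Co}, by Giga, Miyakawa, and Osada \cite{GMO}, and by Kato \cite{Kt}, with uniqueness when the atomic part of $\mu$ is small.
Sharp $L^p$ bounds are due to Carlen and Loss \cite{CL}.
Gallay and Wayne \cite{GW} proved that the Oseen vortices attract all solutions with integrable vorticity, and that a Dirac mass of any size generates only one solution.
Gallagher, Gallay, and Lions \cite{GGL} gave a second proof of the latter fact by symmetrization.
Uniqueness for every $\mu\in\MM$ was established by Gallagher and Gallay \cite{GG}, and local Lipschitz dependence by Bedrossian and Masmoudi \cite{BM}.

Two ingredients of this theory are lost when $\alpha<1$.
First, the equation does not generate a semiflow, so the semigroup estimates in self-similar variables used in \cite{BM,GG,GW} are not available.
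Second, $Z$ is not a Gaussian. For the relative entropy $\int\omega\log(\omega/Z)\dee x$ of \cite{GW}, convection produces the term
$$
\int_{\R^2}\omega\,u\cdot\nabla\log Z\dee x,
$$
which vanishes for $\alpha=1$ because $\nabla\log Z$ is then linear in $x$.
To our knowledge, global existence, uniqueness, and convergence to the vortex have all remained open for large data in $\MM$ when $\alpha<1$.
The next two theorems answer these questions.

\begin{theorem}
\label{Theorem:1.1}
Let $0<\alpha<1$ and $\mu\in\MM$.
Then problem \eqref{P} has a global mild solution $\omega$, and any mild solution on an interval $(0,T]$ coincides with $\omega$.
For $1\le p<\infty$,
\begin{equation}
\label{eq:1.1}
\|\omega(t)\|_p\le\|\mu\|\,\|Z(1)\|_p\,t^{-\alpha(1-\frac1p)},\qquad t>0.
\end{equation}
If $\omega_1,\omega_2$ are the solutions with data $\mu_1,\mu_2$, and $\|\mu_1\|,\|\mu_2\|\le R$, then
\begin{equation}
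\label{eq:1.2}
\sup_{t>0}\,t^{\alpha(1-\frac1p)}\|\omega_1(t)-\omega_2(t)\|_p\le C\|\mu_1-\mu_2\|,\qquad 1\le p<\infty,
\end{equation}
where $C$ depends only on $\alpha$, $p$, and $R$.
\end{theorem}

\begin{theorem}
\label{Theorem:1.2}
Let $\omega$ be the solution given by Theorem~$\ref{Theorem:1.1}$, and put $M:=\mu(\R^2)$.
\begin{itemize}
\item[$({\rm i})$] For every $1\le p<\infty$,
\begin{equation}
\label{eq:1.3}
\lim_{t\to\infty}t^{\alpha(1-\frac1p)}\|\omega(t)-MZ(t)\|_p=0.
\end{equation}
In addition,
\begin{equation}
\label{eq:1.4}
\lim_{t\to\infty}t^\alpha\|\omega(t)-Z(t)\star\mu\|_\infty=0.
\end{equation}
\item[$({\rm ii})$] If $\int|y|\dee|\mu|(y)<\infty$, then for every $1\le p<2$,
\begin{equation}
\label{eq:1.5}
t^{\alpha(1-\frac1p)}\|\omega(t)-MZ(t)\|_p\le Ct^{-\frac\alpha2},\qquad t>0,
\end{equation}
where $C$ depends on $\alpha$, $p$, and $\mu$.
\item[$({\rm iii})$] If $\int\log(2+|y|)\dee|\mu|(y)<\infty$, then as $t\to\infty$,
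\begin{equation}
\label{eq:1.6}
t^\alpha\omega(x,t)=M\Bigl(\frac{\alpha c_\alpha}{4\pi}\log t+\kappa_\alpha\Bigr)
-\frac{c_\alpha}{2\pi}\int_{\R^2}\log|x-y|\dee\mu(y)+o(1),
\end{equation}
where $\kappa_\alpha$ depends only on $\alpha$ and the remainder tends to zero in $L^\infty_\loc(\R^2)$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{Remark:1.1}
\begin{itemize}
\item[$({\rm i})$] For $\mu=\delta_z$, the solution is $Z(\cdot-z,t)$, and \eqref{eq:1.1} is an equality.
If $z\ne0$, then
$$
t^{\alpha(\frac32-\frac1p)}\|\omega(t)-Z(t)\|_p\to\|z\cdot\nabla Z(1)\|_p,
$$
which is positive for $p<2$ and infinite for $p\ge2$. Hence both the rate and the range of $p$ in \eqref{eq:1.5} are optimal.
\item[$({\rm ii})$] The Laplacian of the potential term in \eqref{eq:1.6} is $-c_\alpha\mu$. The large-time expansion therefore determines the whole initial vorticity.
\item[$({\rm iii})$] The constants in \eqref{eq:1.2} and \eqref{eq:1.5} come from compactness and are not explicit.
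\end{itemize}
\end{remark}

Both theorems are reduced to two rigidity properties of the vortex.
The first is that $mZ$ is the only solution with datum $m\delta_0$. Here we adapt the argument of \cite{GGL}, which combines symmetrization with the second moment.
The second property, which is the main step, is that the equation linearized at $mZ$ has no nontrivial solution with zero datum, for any $m\in\R$.
To prove it we use the quadratic entropy
$$
\EE(t)=\int_{\R^2}\frac{w^2}{\rho_0}\dee x,\qquad\mbox{where}\quad\nabla Z=-x\rho_0.
$$
The weight $1/\rho_0$ is the one in Arnold's stability theory for radial vortices (see \cite{GS}), and it removes the convection terms.
We observe that $\rho_0$ solves the time-fractional heat equation in \emph{four} dimensions.
Since $w^2/\rho_0$ is jointly convex in $(w,\rho_0)$, the memory terms then have a favorable sign, and Wirtinger's inequality controls the diffusion terms.
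The computation is justified by the Yosida approximation and the convexity inequality of \cite{KSVZ,VZ}. Kametaka \cite{Ka} applied these tools to a relative entropy for time-fractional nonlinear diffusion.
Finally, we pass from the vortex to general measures by rescaling around points where a perturbation is nearly maximal.
For $\alpha=1$, the use of rescaling to deduce asymptotics from uniqueness for Dirac data appears in \cite{Ca}.

Section~\ref{Section:2} contains kernel estimates and the properties of the Yosida approximation.
In Section~\ref{Section:3} we treat linear equations with a critical drift and construct mild solutions.
The two rigidity properties are established in Section~\ref{Section:4}.
Sections~\ref{Section:5} and \ref{Section:6} contain the proofs of Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2}.

\section{Preliminaries}
\label{Section:2}
Integrals without a domain are taken over $\R^2$.
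The Wright function $\Phi$ is a smooth bounded probability density on $[0,\infty)$ with $\Phi(0)=c_\alpha$ and
$\int_0^\infty\theta^\gamma\Phi(\theta)\dee\theta=\Gamma(1+\gamma)/\Gamma(1+\alpha\gamma)$ for $\gamma>-1$.
For $\ell,\lambda>0$, it satisfies
\begin{equation}
\label{eq:2.1}
\int_0^\infty e^{-\lambda t}\frac{\Phi(\ell t^{-\alpha})}{t^{\alpha}}\dee t=\lambda^{\alpha-1}e^{-\ell\lambda^\alpha},\qquad
\int_0^\infty e^{-\lambda t}\frac{\alpha\ell\,\Phi(\ell t^{-\alpha})}{t^{1+\alpha}}\dee t=e^{-\ell\lambda^\alpha}
\end{equation}
(see \cite[Appendix F]{Ma} and \cite{MS}).
Put $\AV\varphi(t):=\int_0^\infty\Phi(\theta)\varphi(\theta t^\alpha)\dee\theta$.
If $\varphi\in C^1([0,\infty))$ and $\varphi,\varphi'$ are bounded, then taking Laplace transforms gives
\begin{equation}
\label{eq:2.2}
\AV\varphi=\varphi(0)+g_\alpha*\AV(\varphi').
\end{equation}
By Minkowski's inequality and scaling, for $j\ge0$,
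\begin{equation}
\label{eq:2.3}
\begin{aligned}
\||x|^jZ(t)\|_p&=Ct^{\alpha(\frac j2-1+\frac1p)}, &&1\le p<\infty,\\
\|\nabla Z(t)\|_p&=Ct^{\alpha(-\frac32+\frac1p)}, &&1\le p<2,\\
\||x|^j\nabla Y(t)\|_p&=Ct^{-1+\alpha(\frac j2-\frac12+\frac1p)}, &&1\le p\le\infty.
\end{aligned}
\end{equation}
In the same way, $\nabla Y\in C^1((0,\infty);H^1)$. We also have $\int Z\dee x=1$ and $\int|x|^2Z\dee x=4g_{1+\alpha}(t)$.

By \eqref{eq:2.1}, the Fourier transforms in $x$ satisfy
$$
\widehat Z+|\xi|^2g_\alpha*\widehat Z=1,\qquad
\widehat Y+|\xi|^2g_\alpha*\widehat Y=g_\alpha,\qquad
\widehat Y\ge0,\qquad\int_0^\infty|\xi|^2\widehat Y\dee t\le1.
$$
Hence, if $\nu\in\MM$ and $\|F(t)\|_1\le Ct^{-\alpha}$, then $w=Z\star\nu-\DD F$ satisfies, for every $t$,
\begin{equation}
\label{eq:2.4}
w=\nu+g_\alpha*(\Delta w-\dv F)\quad\mbox{in the sense of distributions on $\R^2$}.
\end{equation}

We use the standard estimates
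\begin{equation}
\label{eq:2.5}
\|K\star f\|_{\frac{2p}{2-p}}\le C\|f\|_p\quad(1<p<2),\qquad
\||K|\star|f|\|_\infty\le C\|f\|_1^{1/4}\|f\|_3^{3/4}.
\end{equation}
If $f_n\to f$ and $\tilde f_n\to\tilde f$ in $L^1_\loc$, and both sequences are bounded in $L^1\cap L^3$, then
\begin{equation}
\label{eq:2.6}
(K\star f_n)\tilde f_n\to(K\star f)\tilde f\quad\mbox{in $L^1_\loc$}.
\end{equation}
Indeed, $K\in L^{3/2}+L^4$ and $f_n\to f$ weakly in $L^3$ and in $L^{4/3}$. Thus $K\star f_n\to K\star f$ pointwise and boundedly.

For $0\le\beta\le\alpha/2$ and $0<T<\infty$, define
$$
[f]_p:=\sup_{0<t\le T}t^{\beta+\alpha(1-\frac1p)}\|f(t)\|_p,\qquad
\{F\}_p:=[t^{\frac\alpha2}F]_p.
$$
The values of $\beta$ and $T$ will be specified in context.
Let $X^\beta_T$ be the space of measurable functions with $\|f\|_{X^\beta_T}:=[f]_1+[f]_\infty<\infty$.
Note that $[f]_p\le[f]_1^{1/p}[f]_\infty^{1-1/p}$ and $X^0_T\subset X^\beta_T$.

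\begin{lemma}
\label{Lemma:2.1}
Let $0\le\beta\le\alpha/2$.
\begin{itemize}
\item[$({\rm i})$] If $1\le q\le p\le\infty$ and $1/q-1/p<1/2$, then $[\DD F]_p\le C(\{F\}_1+\{F\}_q)$, with $C$ independent of $T$.
\item[$({\rm ii})$] Let $\{F_n\}_1+\{F_n\}_3$ be bounded. Then $\DD F_n$ is bounded in $X^\beta_T$, and a subsequence of $F_n$ converges in the sense of distributions.
If $F_n\to F$ in that sense, then $\DD F_n\to\DD F$ at every point of $\R^2\times(0,T]$, and hence in $L^1_\loc(\R^2)$ for every $t$.
\end{itemize}
\end{lemma}
\pf
Let $1/e=1+1/p-1/q>1/2$. By Young's inequality,
$$
\|\DD F(t)\|_p\le\int_0^{t/2}\|\nabla Y(t-s)\|_p\|F(s)\|_1\dee s+\int_{t/2}^t\|\nabla Y(t-s)\|_e\|F(s)\|_q\dee s.
$$
The first integral converges because $\beta+\alpha/2<1$, and the second because $e<2$. Inserting \eqref{eq:2.3} gives (i).

In (ii), the bound follows from (i), and the subsequence exists by weak compactness.
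Fix $(x,t)$ and $0<a<t/2$. The interval $(0,a)$ contributes $O(a^{1-\alpha})$ to $\DD F_n(x,t)$, uniformly in $n$.
On $(a,t)$, the kernel belongs to $L^1(a,t;L^{3/2})$, while $F_n\to F$ weakly-$*$ in $L^\infty(a,t;L^3)$.
We let $n\to\infty$ and then $a\to0$. $\Box$
\bigskip

We next recall the Yosida approximation of $\RL$ (see \cite{VZ}). Put
$$
k:=g_{1-\alpha},\qquad k_n(t):=n\int_0^\infty\Phi(\theta)e^{-n\theta t^\alpha}\dee\theta,\qquad h_n:=-\frac{k_n'}n\ge0.
$$
By \eqref{eq:2.1}, the Laplace transform of $h_n$ is $n/(n+\lambda^\alpha)$, and $k_n=k*h_n$.
Since $\Phi$ is bounded and $\Phi(0)=c_\alpha$,
\begin{equation}
\label{eq:2.7}
k_n\le Ck,\qquad k_n(t)\to k(t),\qquad nh_n(t)\le Ct^{-1-\alpha},\qquad\int_0^\infty h_n\dee t=1.
\end{equation}
In particular, $h_n$ is an approximate identity. For $y\in L^1(0,T)$, set
\begin{equation}
\label{eq:2.8}
B_ny(t):=\frac{\rm d}{{\rm d}t}(k_n*y)(t)=k_n(t)y(t)+\int_0^tnh_n(s)\bigl(y(t)-y(t-s)\bigr)\dee s.
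\end{equation}
Then $B_n(g_\alpha*f)=h_n*f$.
The following is a vector form of the convexity inequality in \cite[Section~6]{KSVZ}.

\begin{lemma}
\label{Lemma:2.2}
Let $H$ be a convex $C^1$ function on an open convex set $O\subset\R^d$, with $H(y)\le y\cdot\nabla H(y)$.
If $y:(0,T)\to O$ and $H(y)$ are integrable, then
$$
B_n\bigl(H(y)\bigr)\le\nabla H(y)\cdot B_ny\quad\mbox{a.e. in $(0,T)$}.
$$
\end{lemma}
\pf
Use \eqref{eq:2.8} and the inequality $H(y(t))-H(y(t-s))\le\nabla H(y(t))\cdot(y(t)-y(t-s))$. $\Box$
\bigskip

Our fluxes need not be square integrable near $t=0$. The next lemma allows us to test the equation away from the initial time.

\begin{lemma}
\label{Lemma:2.3}
Let $0\le\beta\le\alpha/2$, $\{F\}_1+\{F\}_2<\infty$, and $w=-\DD F$.
Then, for every $0<a<T$, we have $w\in L^2(a,T;H^1)$ and
$$
B_nw\to\Delta w-\dv F\quad\mbox{weakly in $L^2(a,T;H^{-1})$}.
$$
\end{lemma}
\pf
Write $F=F^{(1)}+F^{(2)}$ with $F^{(1)}=F{\bf 1}_{\{t<a/3\}}$, and put $w_i=-\DD F^{(i)}$.
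By Lemma~\ref{Lemma:2.1}, $\|w_i(t)\|_2\le Ct^{-\alpha}$.
Hence \eqref{eq:2.4} gives
$$
B_nw=h_n*(\Delta w-\dv F)\to\Delta w-\dv F\quad\mbox{in $L^1(0,T;H^{-3})$}.
$$
It remains to show that $w_i\in L^2(a,T;H^1)$ and that $B_nw_i$ is bounded in $L^2(a,T;H^{-1})$.

Both $F^{(2)}$ and $w_2$ vanish for $t<a/3$, so they belong to $L^2(0,T;L^2)$.
Since $\int_0^\infty|\xi|^2|\widehat Y|\dee t\le1$, Young's inequality in $t$ and Plancherel's theorem give $\nabla w_2\in L^2(0,T;L^2)$.
Thus $B_nw_2=h_n*(\Delta w_2-\dv F^{(2)})$ is bounded in $L^2(0,T;H^{-1})$.

Since $F^{(1)}\in L^1(0,T;L^1)$ and $\nabla Y\in C^1((0,\infty);H^1)$, the map $w_1:[2a/3,T]\to H^1$ is Lipschitz.
For $t\ge a$, we split the integral in \eqref{eq:2.8} at $s=a/3$ and use \eqref{eq:2.7} to get
$$
\|B_nw_1(t)\|_2\le C_a\Bigl(1+\int_0^{a/3}s^{-\alpha}\dee s+\|w_1\|_{L^1(0,T;L^2)}\Bigr).
$$
This proves the lemma. $\Box$

\section{Linear equations with a critical drift}
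\label{Section:3}
In this section $\beta=0$.
For a nonnegative, radially nonincreasing $h\in L^1$, we write $f\prec h$ if
$$
\int_E|f|\dee x\le\int_{|x|<r}h\dee x\quad\mbox{whenever $|E|=\pi r^2$}.
$$
Taking $E=\{|f|>\lambda\}$ shows that $\int(|f|-\lambda)_+\le\int(h-\lambda)_+$ for all $\lambda>0$. Hence $\|f\|_p\le\|h\|_p$.

We need one fact about the classical equation $\partial_\tau W+U\cdot\nabla W=\Delta W$.
Let $U$ be a bounded, measurable, divergence-free field on a finite time interval, and let $0\le\nu\in\MM$.
The Picard series for
\begin{equation}
\label{eq:3.1}
W(\tau)=G_\tau\star\nu-\int_0^\tau\nabla G_\ell\star(UW)(\tau-\ell)\dee\ell
\end{equation}
converges in $L^1$, uniformly in $\tau$, and its sum satisfies
\begin{equation}
\label{eq:3.2}
W(\tau)\ge0,\qquad\int W(\tau)\dee x=\|\nu\|,\qquad W(\tau)\prec\|\nu\|G_\tau.
\end{equation}
Suppose first that $U$ is smooth with bounded derivatives and that $\nu$ is a continuous, rapidly decreasing function.
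It is shown in \cite[Section~4]{GGL} that $W(\tau)\prec G_\tau\star\nu^\#$, where $\nu^\#$ is the symmetric decreasing rearrangement of $\nu$.
Since $G_\tau\star\nu^\#\prec\|\nu\|G_\tau$, this and the maximum principle give \eqref{eq:3.2}.
In general, we mollify $U$, truncate and mollify $\nu$, and pass to the limit in each term of the Picard series by dominated convergence.

\begin{proposition}
\label{Proposition:3.1}
Let $\nu\in\MM$, and let $b$ be a Borel vector field with $\dv b(t)=0$ and $\|b(t)\|_\infty\le At^{-\alpha/2}$ for $0<t\le T$.
Then
\begin{equation}
\label{eq:3.3}
w=Z\star\nu-\DD(bw)
\end{equation}
has exactly one solution with $[w]_1+[w]_2<\infty$.
It satisfies $w(t)\prec\|\nu\|Z(t)$.
If $\nu\ge0$, then $w\ge0$ and $\int w(t)\dee x=\|\nu\|$.
\end{proposition}
\pf
For uniqueness, let $\nu=0$. Put $H(y)=\sqrt{1+y^2}-1$ and $\mathcal H(t)=\int H(w(t))\dee x\le[w]_1$.
By Lemma~\ref{Lemma:2.2},
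$$
(k_n*\mathcal H)(T)-(k_n*\mathcal H)(a)\le\int_a^T\!\!\int H'(w)B_nw\dee x\dee t.
$$
By \eqref{eq:2.7} and Lemma~\ref{Lemma:2.3}, we may let $n\to\infty$ and obtain
$$
(k*\mathcal H)(T)-(k*\mathcal H)(a)\le\int_a^T\!\!\int\Bigl(-H''(w)|\nabla w|^2+b\cdot\nabla\bigl(wH'(w)-H(w)\bigr)\Bigr)\dee x\dee t\le0.
$$
Here the drift term vanishes because $wH'(w)-H(w)\in W^{1,1}(\R^2)$ for a.e.\ $t$.
Since $(k*\mathcal H)(a)\le Ca^{1-\alpha}\to0$ as $a\to0$, we get $w(t)=0$ for a.e.\ $t$, and then for all $t$ by \eqref{eq:3.3}.

For existence, we may assume $\nu\ge0$ by linearity.
We use a random time change, a standard device for Caputo equations (see \cite{HKT,MS}).
Let $(S_\ell)_{\ell\ge0}$ be the stable subordinator with $\mathbb E\,e^{-\lambda S_\ell}=e^{-\ell\lambda^\alpha}$, and let $\zeta_t:=\inf\{\ell:S_\ell\ge t\}$.
Then $\{\ell<\zeta_t\}=\{S_\ell<t\}$.
By \eqref{eq:2.1}, $S_\ell$ has density $s\mapsto\alpha\ell s^{-1-\alpha}\Phi(\ell s^{-\alpha})$, and $\zeta_t$ has density $\ell\mapsto t^{-\alpha}\Phi(\ell t^{-\alpha})$.
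For fixed $t$, we have $S_{\zeta_t-}<t$ almost surely \cite[Chapter III]{Be}. Therefore
$$
U_t(\tau):=b(t-S_{\zeta_t-\tau}),\qquad0<\tau\le\zeta_t,
$$
is almost surely a bounded divergence-free field.
Let $W_t$ be the solution of \eqref{eq:3.1} with $U=U_t$. The Picard series shows that it is measurable in $t$ and in the path. Define
$$
w(t):=\mathbb E\bigl[W_t(\zeta_t)\bigr].
$$
Since $\mathbb E[G_{\zeta_t}]=Z(t)$, averaging \eqref{eq:3.2} gives $w\ge0$, $\int w(t)\dee x=\|\nu\|$, and $w(t)\prec\|\nu\|Z(t)$.

It remains to verify \eqref{eq:3.3}. Fix $\ell>0$.
The process $S'=S_{\ell+\,\cdot}-S_\ell$ is a copy of $S$ independent of $S_\ell$.
On $\{S_\ell<t\}$, its passage time over $t-S_\ell$ is $\zeta_t-\ell$, and the drift built from $(t-S_\ell,S')$ is the restriction of $U_t$ to $(0,\zeta_t-\ell]$.
Hence $\mathbb E[W_t(\zeta_t-\ell)\mid S_\ell]=w(t-S_\ell)$ on this event.
Taking expectations in \eqref{eq:3.1} at $\tau=\zeta_t$, we obtain
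$$
\begin{aligned}
w(t)&=Z(t)\star\nu-\int_0^\infty\nabla G_\ell\star\mathbb E\bigl[(bw)(t-S_\ell){\bf 1}_{\{S_\ell<t\}}\bigr]\dee\ell\\
&=Z(t)\star\nu-\int_0^t\nabla Y(s)\star(bw)(t-s)\dee s.
\end{aligned}
$$
Fubini's theorem applies because
$$
\mathbb E\int_0^{\zeta_t}\ell^{-\frac12}(t-S_\ell)^{-\frac\alpha2}\dee\ell=C\int_0^ts^{\frac\alpha2-1}(t-s)^{-\frac\alpha2}\dee s<\infty.\qquad\Box
$$

We now apply this proposition to the nonlinear problem.

\begin{lemma}
\label{Lemma:3.1}
Let $\mu\in\MM$ and $0<T<\infty$.
\begin{itemize}
\item[$({\rm i})$] Every mild solution on $(0,T]$ satisfies \eqref{eq:1.1} there, and $\|u(t)\|_\infty\le C\|\mu\|t^{-\alpha/2}$.
\item[$({\rm ii})$] Let $\mu_n\to\mu$ weakly-$*$ in $\MM=C_0(\R^2)'$, and let $\omega_n$ be mild solutions on $(0,T]$ with data $\mu_n$.
Then there is a mild solution $\omega$ with datum $\mu$ such that, along a subsequence, $\omega_n(t)\to\omega(t)$ in $L^1_\loc$ for every $t$, and $\DD(u_n\omega_n)\to\DD(u\omega)$ at every point.
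\item[$({\rm iii})$] A mild solution on $(0,T]$ exists.
\end{itemize}
\end{lemma}
\pf
(i) We use \eqref{eq:2.5} and Lemma~\ref{Lemma:2.1}(i) alternately.
From $[\omega]_{4/3}<\infty$ we get $\{u\omega\}_1<\infty$, and so $[\omega]_p<\infty$ for all $p<2$.
This gives $\{u\omega\}_q<\infty$ for all $q<2$, and so $[\omega]_p<\infty$ for all $p<\infty$.
In particular, $t^{\alpha/2}u$ is bounded.
Proposition~\ref{Proposition:3.1} with $b=u$ now yields $\omega(t)\prec\|\mu\|Z(t)$, and both bounds follow.

(ii) By (i), $\{u_n\omega_n\}_1+\{u_n\omega_n\}_3$ is bounded.
Approximating $Z(t)$ in $L^1$ by functions in $C_c(\R^2)$, we see that $Z(t)\star\mu_n\to Z(t)\star\mu$ in $L^1_\loc$.
By Lemma~\ref{Lemma:2.1}(ii), a subsequence of $\omega_n$ therefore converges in $L^1_\loc$ for every $t$.
Its limit $\omega$ inherits the uniform $L^p$ bounds, and \eqref{eq:2.6} identifies the limit of the fluxes as $u\omega$.

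(iii) Let $\mathcal K$ be the set of $f\in L^2(\R^2\times(0,T))$ such that $\|f(t)\|_p\le\|\mu\|\|Z(t)\|_p$ for $p=1,3$ and a.e.\ $t$.
It is convex and closed, and it is bounded because $\|f(t)\|_2^2\le Ct^{-\alpha}$. Hence it is compact and metrizable in the weak topology.
For $f\in\mathcal K$, let $\Psi(f)\in\mathcal K$ be the solution of \eqref{eq:3.3} with $b=K\star f$ and $\nu=\mu$, where $f(t)$ is set to zero at the exceptional times.

Suppose that $f_n\to f$ weakly in $\mathcal K$.
By \eqref{eq:2.5}, $K\star f_n\to K\star f$ weakly-$*$ in $L^\infty(\R^2\times(a,T))$ for each $a>0$.
By Lemma~\ref{Lemma:2.1}(ii), every subsequence of $\Psi(f_n)$ has a further subsequence that converges strongly in $L^1_\loc$.
The fluxes then converge in the sense of distributions, so the limit solves \eqref{eq:3.3} with $b=K\star f$. By uniqueness it equals $\Psi(f)$.
Thus $\Psi$ is weakly continuous, and the Schauder--Tychonoff theorem provides a fixed point. $\Box$

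\section{Rigidity of the vortex}
\label{Section:4}
The velocity field of $Z$ is
\begin{equation}
\label{eq:4.1}
V(x,t):=(K\star Z(t))(x)=\frac{x^\perp}{2\pi|x|^2}\int_{|y|<|x|}Z(y,t)\dee y,\qquad
|V|\le C\min\{|x|^{-1},t^{-\frac\alpha2}\}.
\end{equation}
Since $\dv(VZ)=0$, we have $\DD(VZ)=0$ at every point. Hence $mZ$ is a mild solution for each $m\in\R$.

\subsection{Uniqueness for a Dirac mass}

\begin{proposition}
\label{Proposition:4.1}
For $m\in\R$, the only mild solution on $(0,T]$ with datum $m\delta_0$ is $mZ$.
\end{proposition}
\pf
Let $\omega$ be such a solution, and let $f$ solve \eqref{eq:3.3} with $b=u$ and $\nu=\delta_0$.
By Proposition~\ref{Proposition:3.1}, $\omega=mf$, where $f(t)$ is a probability density and $f(t)\prec Z(t)$.

Choose $0\le\chi\in C_c^\infty(\R^2)$ equal to one near the origin, and put $\psi_j(x)=|x|^2\chi(x/j)$.
We test \eqref{eq:2.4} with $\psi_j$. Since $K$ is odd,
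$$
\int f\psi_j\dee x=g_\alpha*\biggl[\int f\Delta\psi_j\dee x+\frac m2\iint f(x)f(y)K(x-y)\cdot\bigl(\nabla\psi_j(x)-\nabla\psi_j(y)\bigr)\dee x\dee y\biggr].
$$
The Hessians of $\psi_j$ are uniformly bounded, and $K(x)\cdot x=0$.
The bracket is therefore uniformly bounded and tends to $4$ as $j\to\infty$.
By Fatou's lemma, $\int|x|^2f\dee x\le4g_{1+\alpha}(t)=\int|x|^2Z\dee x$. Consequently,
$$
0\ge\int|x|^2(f-Z)\dee x=\int_0^\infty2r\biggl(\int_{|x|<r}(Z-f)\dee x\biggr)\dee r.
$$
The inner integral is nonnegative because $f\prec Z$, so it vanishes for every $r$.
Thus $f-Z$ is orthogonal in $L^2$ to all radial functions, and $\|f-Z\|_2^2=\|f\|_2^2-\|Z\|_2^2\le0$. $\Box$

\subsection{An entropy inequality for the linearized equation}

We first construct the weight. For $x\ne0$, put
$$
Q_\ell(x):=\frac{G_\ell(x)}{2\ell},\qquad
\widetilde Q_\ell(x):=\int_0^\infty Q_{\ell+s}(x)s^{-\alpha}\dee s,\qquad
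L:=\Delta+\frac2r\partial_r,\quad r=|x|,
$$
with $Q_0=0$. Letting $\AV$ act on the variable $\ell$, define
$$
\rho_0:=\AV Q,\qquad\sigma:=\AV\widetilde Q,\qquad
\rho_\varepsilon:=\rho_0+\varepsilon\bigl(\sigma+1+|x|^{-2}\bigr),\quad0<\varepsilon\le1.
$$
The term $1+|x|^{-2}$ makes $1/\rho_\varepsilon$ Lipschitz in $x$. The term $\sigma$ will control the entropy as $t\to0$.

\begin{lemma}
\label{Lemma:4.1}
For $x\ne0$ and $0<t\le1$, the following hold.
\begin{itemize}
\item[$(a)$] $\nabla Z=-x\rho_0$.
\item[$(b)$] $L\rho_\varepsilon(x,\cdot)$ is continuous on $[0,1]$, and $B_n\rho_\varepsilon\ge h_n*L\rho_\varepsilon$.
\item[$(c)$] $|x|^3|\nabla\rho_\varepsilon|+|x|^4|L\rho_\varepsilon|\le Ct^{-\alpha}$.
\item[$(d)$] $\sigma\ge c\,(|x|^2+t^\alpha)^{-1-\alpha}$ for some $c>0$.
\end{itemize}
\end{lemma}
\pf
Assertion $(a)$ follows from $\nabla G_\ell=-xQ_\ell$.

On radial functions, $L=\partial_r^2+3r^{-1}\partial_r$ is the Laplacian of $\R^4$, and $Q_\ell$ is a constant multiple of the heat kernel of $\R^4$.
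Therefore $Q$, $\widetilde Q$, $1$, and $|x|^{-2}$ all solve $\partial_\ell\varphi=L\varphi$ for $x\ne0$.
These functions and their derivatives are continuous and bounded for $\ell\ge0$, locally uniformly in $x\neq0$.
By \eqref{eq:2.2}, $\rho_\varepsilon=\rho_\varepsilon(\cdot,0)+g_\alpha*L\rho_\varepsilon$.
Thus $B_n\rho_\varepsilon=k_n\rho_\varepsilon(\cdot,0)+h_n*L\rho_\varepsilon$, which gives $(b)$.

Next, $\rho_0+\varepsilon\sigma=\int_0^\infty Q_\ell\,\gamma(\ell,t)\dee\ell$, where
$$
0\le\gamma(\ell,t)=t^{-\alpha}\Phi(\ell t^{-\alpha})+\varepsilon\int_0^\ell t^{-\alpha}\Phi\bigl((\ell-s)t^{-\alpha}\bigr)s^{-\alpha}\dee s\le Ct^{-\alpha}.
$$
For the last bound we split the integral at $s=1$.
By scaling, $\int_0^\infty|\nabla Q_\ell|\dee\ell=C|x|^{-3}$ and $\int_0^\infty|LQ_\ell|\dee\ell=C|x|^{-4}$. This proves $(c)$.

Finally, let $d=|x|^2+t^\alpha$.
If $0<\theta<1$ and $d<s<2d$, then $Q_{\theta t^\alpha+s}(x)\ge cd^{-2}$.
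Since $\int_0^1\Phi\dee\theta>0$, assertion $(d)$ follows. $\Box$

\begin{proposition}
\label{Proposition:4.2}
Let $m\in\R$ and $w\in X_1^{\alpha/2}$. Put $v=K\star w$ and $F=m(Vw+vZ)$.
If $w=-\DD F$, then $w=0$.
\end{proposition}
\pf
{\it Step 1: circular means and moments.}
By assumption and \eqref{eq:2.5},
$$
\|w(t)\|_1\le Ct^{-\frac\alpha2},\qquad\|w(t)\|_\infty\le Ct^{-\frac{3\alpha}2},\qquad\|v(t)\|_\infty+\|F(t)\|_1\le Ct^{-\alpha},
$$
and $F$ satisfies the hypothesis of Lemma~\ref{Lemma:2.3} with $\beta=\alpha/2$.

Let $\varphi\in C_c^\infty(\R^2)$ be radial. Then $\psi=Y(t-s)\star\varphi$ is radial, so $V\cdot\nabla\psi=0$.
Also $\int Zv\cdot\nabla\psi\dee x=0$, because the continuous divergence-free field $v$ has zero flux through every circle.
Hence $\int w(t)\varphi\dee x=0$. This means that $w(t)$ has mean zero on a.e.\ circle centered at the origin.

We claim that
\begin{equation}
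\label{eq:4.2}
\||x|^jw(t)\|_1\le Ct^{\frac{(j-1)\alpha}2},\qquad j=0,1,\dots,4.
\end{equation}
This holds for $j=0$.
If it holds for $j-1$, then \eqref{eq:2.3} and \eqref{eq:4.1} give $\||x|^jF(s)\|_1\le Cs^{(j-2)\alpha/2}$. Therefore
$$
\||x|^jw(t)\|_1\le C\int_0^t(t-s)^{\frac\alpha2-1}\Bigl((t-s)^{\frac{j\alpha}2}s^{-\alpha}+s^{\frac{(j-2)\alpha}2}\Bigr)\dee s\le Ct^{\frac{(j-1)\alpha}2},
$$
and \eqref{eq:4.2} follows by induction.
By Lemma~\ref{Lemma:4.1}$(d)$ and interpolation in \eqref{eq:4.2},
\begin{equation}
\label{eq:4.3}
\EE_\varepsilon(t):=\int\frac{w^2}{\rho_\varepsilon}\dee x
\le\frac C\varepsilon\|w(t)\|_\infty\int(|x|^2+t^\alpha)^{1+\alpha}|w|\dee x\le\frac C\varepsilon\,t^{\alpha^2-\alpha}.
\end{equation}

\medskip\noindent
{\it Step 2: the entropy inequality.}
Fix $\varepsilon$ and $0<a<1$, and write $\rho=\rho_\varepsilon$ and $\eta=w/\rho$.
Since $\rho\ge\varepsilon(1+|x|^{-2})$, Lemma~\ref{Lemma:4.1}$(c)$ and the bound $h_n*k\le Ck$ give
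\begin{equation}
\label{eq:4.4}
\frac1\rho+\Bigl|\nabla\frac1\rho\Bigr|+\frac{|L\rho|+|h_n*L\rho|}{\rho^2}\le C_{\varepsilon,a},\qquad a\le t\le1,
\end{equation}
uniformly in $n$. In particular, $\eta\in L^2(a,1;H^1)$ by Lemma~\ref{Lemma:2.3}.

The function $H(y_1,y_2)=y_1^2/y_2$ is convex and homogeneous of degree one on $\R\times(0,\infty)$.
We apply Lemma~\ref{Lemma:2.2} to the pair $(w,\rho)$ for a.e.\ $x$. Together with Lemma~\ref{Lemma:4.1}$(b)$, this gives
$$
B_n\Bigl(\frac{w^2}\rho\Bigr)\le2\eta B_nw-\eta^2B_n\rho\le2\eta B_nw-\eta^2(h_n*L\rho).
$$
We integrate over $\R^2\times(a,1)$ and let $n\to\infty$.
The left-hand side converges by \eqref{eq:2.7} and \eqref{eq:4.3}.
The first term on the right converges by Lemma~\ref{Lemma:2.3}, and the second by \eqref{eq:4.4} and dominated convergence.
We obtain
\begin{equation}
\label{eq:4.5}
(k*\EE_\varepsilon)(1)-(k*\EE_\varepsilon)(a)\le\int_a^1(I+J)\dee t,
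\end{equation}
where
$$
I:=-2\int\nabla\eta\cdot\nabla w\dee x-\int\eta^2L\rho\dee x,\qquad J:=2\int\nabla\eta\cdot F\dee x.
$$

\medskip\noindent
{\it Step 3: the diffusion terms.}
We show that $I\le0$.
For fixed $t$, \eqref{eq:4.4} shows that $I$ is a continuous quadratic form in $w\in H^1(\R^2)$.
The space $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$. Subtracting the circular mean preserves this space and is a bounded projection in $H^1$.
By Step~1, it thus suffices to consider $w\in C_c^\infty(\R^2\setminus\{0\})$ with zero circular means.
We substitute $w=\rho\eta$ and integrate by parts, using polar coordinates $(r,\vartheta)$ in the second step:
$$
\begin{aligned}
I&=-2\int\rho|\nabla\eta|^2\dee x-2\int\frac{\partial_r\rho}r\,\eta^2\dee x
=-2\int\rho|\nabla\eta|^2\dee x+4\int\rho\,\frac\eta r\,\partial_r\eta\dee x\\
&=-2\int\rho\biggl\{\Bigl(\partial_r\eta-\frac\eta r\Bigr)^2+\frac{(\partial_\vartheta\eta)^2-\eta^2}{r^2}\biggr\}\dee x.
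\end{aligned}
$$
Since $\rho$ is radial, $\eta$ also has zero circular means. Wirtinger's inequality on each circle gives $I\le0$.

\medskip\noindent
{\it Step 4: the convection terms.}
The field $V/\rho$ is bounded and divergence-free, and $V\cdot\nabla\rho=0$. Hence
$$
2\int w\,V\cdot\nabla\eta\dee x=\int\frac V\rho\cdot\nabla(w^2)\dee x=0.
$$
For a.e.\ $t$ we have $\eta\in H^1\cap L^\infty$ and $Z\in L^2\cap W^{1,1}$, so $\eta Z\in W^{1,1}$.
By $\dv v=0$ and Lemma~\ref{Lemma:4.1}$(a)$,
$$
J=-2m\int\eta\,v\cdot\nabla Z\dee x=2m\int\frac{\rho_0}{\rho_\varepsilon}\,w\,(x\cdot v)\dee x.
$$
Here $0\le\rho_0/\rho_\varepsilon\le1$, and $\int|w||x||v|\dee x\le Ct^{-\alpha}$ by \eqref{eq:4.2}.

By \eqref{eq:4.3}, $(k*\EE_\varepsilon)(a)\le C\varepsilon^{-1}a^{(1-\alpha)^2}$.
We let $a\to0$ in \eqref{eq:4.5} and use $\EE_1\le\EE_\varepsilon$ to get
$$
(k*\EE_1)(1)\le2m\int_0^1\!\!\int\frac{\rho_0}{\rho_\varepsilon}\,w\,(x\cdot v)\dee x\dee t.
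$$
As $\varepsilon\to0$, we have $\rho_0/\rho_\varepsilon\to1$ for $x\ne0$. Moreover,
$$
\int w\,(x\cdot v)\dee x=\frac12\iint w(x)w(y)\,(x-y)\cdot K(x-y)\dee x\dee y=0,
$$
where the symmetrization is justified by \eqref{eq:2.5} and \eqref{eq:4.2}.
Dominated convergence yields $(k*\EE_1)(1)=0$.
Thus $w(t)=0$ for a.e.\ $t$, and then for all $t$ because $w=-\DD F$. $\Box$

\section{Proof of Theorem~\ref{Theorem:1.1}}
\label{Section:5}

\subsection{A rescaling lemma}
Let $\omega_1,\omega_2$ be mild solutions on $(0,T]$ with data $\mu_1,\mu_2$ of norm at most $R$. Define
$$
\TT w=\TT[\omega_1,\omega_2]w:=\DD\bigl((K\star\omega_1)w+(K\star w)\omega_2\bigr).
$$
Then
\begin{equation}
\label{eq:5.1}
(1+\TT)(\omega_1-\omega_2)=Z\star(\mu_1-\mu_2).
\end{equation}
Let $F$ be the flux in the definition of $\TT w$.
By Lemma~\ref{Lemma:3.1}(i), \eqref{eq:2.5}, and H\"older's inequality,
$\{F\}_1+\{F\}_{4/3}\le CR[w]_{4/3}$ and $\{F\}_3\le CR([w]_1+[w]_3)$.
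Hence Lemma~\ref{Lemma:2.1}(i) gives, for $0\le\beta\le\alpha/2$ and uniformly in $T$,
\begin{equation}
\label{eq:5.2}
[\TT w]_1+[\TT w]_3\le CR[w]_{4/3},\qquad[\TT w]_\infty\le CR\bigl([w]_1+[w]_3\bigr).
\end{equation}

For $y\in\R^2$ and $\tau>0$, set
$$
f^{y,\tau}(x,t):=\tau^\alpha f(y+\tau^{\frac\alpha2}x,\tau t),\qquad\mu^{y,\tau}(E):=\mu(y+\tau^{\frac\alpha2}E).
$$
This rescaling preserves the total variation and maps mild solutions to mild solutions.
Moreover, $(\TT[\omega_1,\omega_2]w)^{y,\tau}=\TT[\omega_1^{y,\tau},\omega_2^{y,\tau}]w^{y,\tau}$.

\begin{lemma}
\label{Lemma:5.1}
Let $\mu\in\MM$ and $y_n\in\R^2$, and suppose that $\tau_n\to0$ or $\tau_n\to\infty$.
Then every weak-$*$ limit point of $\mu^{y_n,\tau_n}$ has the form $m\delta_z$, where $m\in\R$ may be zero.
If $\tau_n\to\infty$ and $\mu(\R^2)=0$, the only limit point is zero.
\end{lemma}
\pf
Let $\varphi,\psi\in C_c(\R^2)$ have disjoint supports. For suitable $c,C>0$,
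$$
\biggl|\int\varphi\dee\mu^{y_n,\tau_n}\int\psi\dee\mu^{y_n,\tau_n}\biggr|
\le C\,(|\mu|\otimes|\mu|)\bigl\{(x,x'):c\tau_n^{\frac\alpha2}\le|x-x'|\le C\tau_n^{\frac\alpha2}\bigr\}\to0.
$$
Hence the support of a limit point cannot contain two points.
If $\mu(\R^2)=0$ and $\tau_n\to\infty$, the uniform continuity of $\varphi$ gives
$$
\int\varphi\dee\mu^{y_n,\tau_n}=\int\Bigl(\varphi\bigl(\tau_n^{-\frac\alpha2}(x-y_n)\bigr)-\varphi\bigl(-\tau_n^{-\frac\alpha2}y_n\bigr)\Bigr)\dee\mu(x)\to0.\qquad\Box
$$

The next lemma turns an approximate solution of $(1+\TT)w=0$ into an exact one.

\begin{lemma}
\label{Lemma:5.2}
Let $0\le\beta\le\alpha/2$. For $i=1,2$, let $\omega_{i,n}$ be mild solutions on $(0,T_n]$ with data $\|\mu_{i,n}\|\le R$, and put $\TT_n=\TT[\omega_{1,n},\omega_{2,n}]$.
Suppose that
$$
\|w_n\|_{X^\beta_{T_n}}=1,\qquad\|(1+\TT_n)w_n\|_{X^\beta_{T_n}}\to0.
$$
Then, along a subsequence, there are $c>0$, $y_n\in\R^2$, and $\tau_n\in(0,T_n]$ with the following properties.
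\begin{itemize}
\item[$(a)$] $\tau_n^{\alpha+\beta}\|w_n(\tau_n)\|_\infty\ge c$.
\item[$(b)$] $\mu_{i,n}^{y_n,\tau_n}$ converges weakly-$*$ to some $\nu_i\in\MM$.
\item[$(c)$] There are mild solutions $\Omega_i$ on $(0,1]$ with data $\nu_i$, and $0\ne W\in X_1^\beta$, such that $(1+\TT[\Omega_1,\Omega_2])W=0$.
\end{itemize}
\end{lemma}
\pf
By \eqref{eq:5.2} and interpolation,
$$
1=[w_n]_1+[w_n]_\infty\le C[w_n]_{4/3}+[w_n]_\infty+o(1)\le C[w_n]_\infty^{1/4}+o(1).
$$
Hence there is $c>0$ such that $[\TT_nw_n]_\infty>2c$ for large $n$.
Choose $(y_n,\tau_n)$ with $\tau_n^{\alpha+\beta}|\TT_nw_n(y_n,\tau_n)|>2c$ and $\tau_n^{\alpha+\beta}\|\TT_nw_n(\tau_n)\|_\infty>2c$.
Then $(a)$ holds for large $n$, and $(b)$ holds along a subsequence.

Put $\Omega_{i,n}=\omega_{i,n}^{y_n,\tau_n}$, $W_n=\tau_n^\beta w_n^{y_n,\tau_n}$, and $\TT_n'=\TT[\Omega_{1,n},\Omega_{2,n}]$. Then
$$
\|W_n\|_{X_1^\beta}\le1,\qquad\|(1+\TT_n')W_n\|_{X_1^\beta}\to0,\qquad|\TT_n'W_n(0,1)|>2c.
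$$
By Lemma~\ref{Lemma:3.1}(ii), we may assume that $\Omega_{i,n}(t)\to\Omega_i(t)$ in $L^1_\loc$ for every $t$, where $\Omega_i$ is a mild solution with datum $\nu_i$.
By Lemma~\ref{Lemma:2.1}(ii), we may also assume that $-\TT_n'W_n$ converges pointwise to some $W\in X_1^\beta$.
Then $W_n(t)\to W(t)$ in $L^1_\loc$ for every $t$.
By \eqref{eq:2.6} and Lemma~\ref{Lemma:2.1}(ii), $\TT_n'W_n\to\TT[\Omega_1,\Omega_2]W$ at every point.
This gives the equation in $(c)$. It also gives $|\TT[\Omega_1,\Omega_2]W(0,1)|\ge2c$, so $W$ does not vanish almost everywhere. $\Box$

\subsection{Uniqueness}

\begin{lemma}
\label{Lemma:5.3}
Let $\omega_1,\omega_2$ be mild solutions on $(0,T]$ with the same datum $\mu\in\MM$.
If $w\in X^0_T$ and $(1+\TT[\omega_1,\omega_2])w=0$, then $w=0$.
\end{lemma}
\pf
Suppose that $w$ does not vanish on any interval $(0,\tau]$.
We apply Lemma~\ref{Lemma:5.2} with $\beta=0$, $T_n=T/n$, and $w_n=w/\|w\|_{X^0_{T_n}}$.
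Since $\tau_n\to0$, Lemma~\ref{Lemma:5.1} gives $\nu_1=\nu_2=m\delta_z$.
By Proposition~\ref{Proposition:4.1}, $\Omega_1=\Omega_2=mZ(\cdot-z,\cdot)$.
After a translation, Proposition~\ref{Proposition:4.2} gives $W=0$, a contradiction.

Hence $w=0$ on some interval $(0,\tau]$. For $\tau<t\le T$, \eqref{eq:2.3} and \eqref{eq:2.5} give
$$
\|w(t)\|_{4/3}\le C_\tau\int_\tau^t(t-s)^{\frac\alpha4-1}\|w(s)\|_{4/3}\dee s.
$$
The singular Gronwall inequality shows that $w=0$ on $(0,T]$. $\Box$
\bigskip

Let $\omega_1,\omega_2$ be mild solutions with the same datum.
By Lemma~\ref{Lemma:3.1}(i), \eqref{eq:5.1}, and \eqref{eq:5.2}, their difference belongs to $X_T^0$. It therefore vanishes by Lemma~\ref{Lemma:5.3}.
Consequently, the solutions given by Lemma~\ref{Lemma:3.1}(iii) for different $T$ agree, and they define a global solution satisfying \eqref{eq:1.1}.

\subsection{Lipschitz dependence}
We claim that there are $\delta,C>0$, depending only on $\alpha$ and $R$, such that
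\begin{equation}
\label{eq:5.3}
\|w\|_{X^0_T}\le C\|(1+\TT[\omega_1,\omega_2])w\|_{X^0_T}
\end{equation}
for all $T>0$ and $w\in X_T^0$, whenever $\|\mu_i\|\le R$ and $\|\mu_1-\mu_2\|\le\delta$.
Otherwise we find sequences as in Lemma~\ref{Lemma:5.2} with $\beta=0$ and $\|\mu_{1,n}-\mu_{2,n}\|\to0$.
Then $\nu_1=\nu_2$, and assertion $(c)$ contradicts Lemma~\ref{Lemma:5.3}.

Let $\|\mu_1-\mu_2\|\le\delta$, and put $w=\omega_1-\omega_2$ and $f=Z\star(\mu_1-\mu_2)$.
By \eqref{eq:5.1} and \eqref{eq:5.2}, we have $\TT w\in X_T^0$ and $(1+\TT)\TT w=\TT f$.
Hence \eqref{eq:5.3} gives, uniformly in $T$,
$$
\|\TT w\|_{X^0_T}\le C\|\TT f\|_{X^0_T}\le C\|\mu_1-\mu_2\|.
$$
Since $w=f-\TT w$, we obtain \eqref{eq:1.2}.
If $\|\mu_1-\mu_2\|>\delta$, then \eqref{eq:1.2} follows directly from \eqref{eq:1.1}.
Theorem~\ref{Theorem:1.1} is proved. $\Box$

\section{Proof of Theorem~\ref{Theorem:1.2}}
\label{Section:6}
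In this section, we put
$$
w:=\omega-MZ,\qquad f:=Z\star(\mu-M\delta_0),\qquad\TT:=\TT[\omega,MZ].
$$
By \eqref{eq:5.1}, $w=f-\TT w$ and $\TT w=Z\star\mu-\omega=\DD(u\omega)$.

\subsection{Convergence to the vortex}
Suppose that \eqref{eq:1.4} fails.
Then there are $c>0$, $\tau_n\to\infty$, and $y_n\in\R^2$ such that $\omega_n:=\omega^{y_n,\tau_n}$ satisfies $|\DD(u_n\omega_n)(0,1)|\ge c$.
By Lemma~\ref{Lemma:5.1}, the rescaled data converge along a subsequence to some $m\delta_z$.
By Lemma~\ref{Lemma:3.1}(ii) and Proposition~\ref{Proposition:4.1}, along a further subsequence,
$$
\DD(u_n\omega_n)(0,1)\to m^2\DD(VZ)(-z,1)=0.
$$
This contradiction proves \eqref{eq:1.4}.

For $1\le p<\infty$, dominated convergence gives
$$
t^{\alpha(1-\frac1p)}\|f(t)\|_p\le\int\|Z(\cdot-t^{-\frac\alpha2}y,1)-Z(\cdot,1)\|_p\dee|\mu|(y)\to0.
$$
Since $\|\TT w(t)\|_1\le2\|\mu\|$, interpolation with \eqref{eq:1.4} proves \eqref{eq:1.3} for $p>1$.
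In particular, the bounded function $d(t):=t^{\alpha/4}\|w(t)\|_{4/3}$ tends to zero.
By \eqref{eq:2.3} and \eqref{eq:2.5},
$$
\|\TT w(t)\|_1\le C\int_0^1(1-s)^{\frac\alpha2-1}s^{-\frac\alpha2}d(ts)\dee s\to0.
$$
This is the remaining case $p=1$ of assertion (i). $\Box$

\subsection{The optimal rate}
Let $\beta=\alpha/2$.
We have $\|f(t)\|_p\le\|\nabla Z(t)\|_p\int|y|\dee|\mu|(y)$, so $[f]_p$ is bounded uniformly in $T$ for $1\le p<2$.
By \eqref{eq:5.2}, so are $[\TT f]_1$, $[\TT f]_3$, and $\|\TT^2f\|_{X_T^\beta}$.
Set $\tilde w:=\TT^2w$. Then
$$
w=f-\TT f+\tilde w,\qquad(1+\TT)\tilde w=\TT^2f.
$$
By \eqref{eq:1.1} and \eqref{eq:5.2}, $\|\tilde w\|_{X_T^0}$ is bounded uniformly in $T$.
Hence $A_n:=\|\tilde w\|_{X_n^\beta}$ is finite and nondecreasing in $n$. To prove \eqref{eq:1.5}, it suffices to show that $A_n$ is bounded.

Suppose that $A_n\to\infty$. We apply Lemma~\ref{Lemma:5.2} with $T_n=n$ and $w_n=\tilde w/A_n$.
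By assertion $(a)$,
$$
cA_n\le\tau_n^{\alpha+\beta}\|\tilde w(\tau_n)\|_\infty\le C\tau_n^\beta,
$$
so $\tau_n\to\infty$.
Lemma~\ref{Lemma:5.1}, applied to $\mu$ and to $\mu-M\delta_0$, gives $\nu_1=\nu_2=m\delta_z$.
Propositions~\ref{Proposition:4.1} and \ref{Proposition:4.2} then force $W=0$, contrary to assertion $(c)$.
This proves assertion (ii). $\Box$

\subsection{The profile on compact sets}
Write
$$
Z(x,1)=c_\alpha\int_0^\infty e^{-\theta}G_\theta(x)\dee\theta+\int_0^\infty\bigl(\Phi(\theta)-c_\alpha e^{-\theta}\bigr)G_\theta(x)\dee\theta.
$$
The second integral is bounded and continuous in $x$, because $(\Phi(\theta)-c_\alpha e^{-\theta})/\theta$ is integrable.
The first integral is the fundamental solution of $1-\Delta$. It is bounded for $|x|\ge1$ and differs from $-(2\pi)^{-1}\log|x|$ by a continuous function.
Hence
$$
\Lambda(x):=Z(x,1)+\frac{c_\alpha}{2\pi}\log|x|
$$
extends continuously to $\R^2$, and $|\Lambda(x)|\le C\log(2+|x|)$.
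By scaling, for a.e.\ $x$,
$$
t^\alpha(Z(t)\star\mu)(x)=\frac{\alpha c_\alpha M}{4\pi}\log t-\frac{c_\alpha}{2\pi}\int\log|x-y|\dee\mu(y)+\int\Lambda\bigl(t^{-\frac\alpha2}(x-y)\bigr)\dee\mu(y).
$$
By dominated convergence, the last term tends to $M\Lambda(0)$ locally uniformly in $x$.
Together with \eqref{eq:1.4}, this gives \eqref{eq:1.6} with $\kappa_\alpha=\Lambda(0)$.
Theorem~\ref{Theorem:1.2} is proved. $\Box$

\begin{thebibliography}{99}
\bibitem{Al} H.~Allouba, Global solutions of time-fractional Navier--Stokes equations in three, four and five dimensions, arXiv:2612.47120.
\bibitem{BM} J.~Bedrossian and N.~Masmoudi, Existence, uniqueness and Lipschitz dependence for Patlak--Keller--Segel and Navier--Stokes in $\R^2$ with measure-valued initial data, Arch. Ration. Mech. Anal. {\bf 214} (2014), 717--801.
\bibitem{Be} J.~Bertoin, {\it L\'evy Processes}, Cambridge University Press, 1996.
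\bibitem{CL} E.~A.~Carlen and M.~Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation, Duke Math. J. {\bf 81} (1995), 135--157.
\bibitem{Ca} A.~Carpio, Asymptotic behavior for the vorticity equations in dimensions two and three, Comm. Partial Differential Equations {\bf 19} (1994), 827--872.
\bibitem{CP} P.~M.~de Carvalho-Neto and G.~Planas, Mild solutions to the time fractional Navier--Stokes equations in $\R^N$, J. Differential Equations {\bf 259} (2015), 2948--2980.
\bibitem{CQW} C.~Cort\'azar, F.~Quir\'os, and N.~Wolanski, A heat equation with memory: large-time behavior, J. Funct. Anal. {\bf 281} (2021), 109174.
\bibitem{Co} G.-H.~Cottet, \'Equations de Navier--Stokes dans le plan avec tourbillon initial mesure, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 303} (1986), 105--108.
\bibitem{GG} I.~Gallagher and Th.~Gallay, Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity, Math. Ann. {\bf 332} (2005), 287--327.
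\bibitem{GGL} I.~Gallagher, Th.~Gallay, and P.-L.~Lions, On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity, Math. Nachr. {\bf 278} (2005), 1665--1672.
\bibitem{GS} Th.~Gallay and V.~\v{S}ver\'ak, Arnold's variational principle and its application to the stability of planar vortices, arXiv:2110.13739.
\bibitem{GW} Th.~Gallay and C.~E.~Wayne, Global stability of vortex solutions of the two-dimensional Navier--Stokes equation, Comm. Math. Phys. {\bf 255} (2005), 97--129.
\bibitem{GMO} Y.~Giga, T.~Miyakawa, and H.~Osada, Two-dimensional Navier--Stokes flow with measures as initial vorticity, Arch. Rational Mech. Anal. {\bf 104} (1988), 223--250.
\bibitem{HKT} M.~E.~Hern\'andez-Hern\'andez, V.~N.~Kolokoltsov, and L.~Toniazzi, Generalised fractional evolution equations of Caputo type, Chaos Solitons Fractals {\bf 102} (2017), 184--196.
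\bibitem{Ka} M.~Kametaka, Large-time behavior and asymptotic profiles for time-fractional nonlinear diffusion equations via entropy methods, arXiv:2611.09858.
\bibitem{Kt} T.~Kato, The Navier--Stokes equation for an incompressible fluid in $\R^2$ with a measure as the initial vorticity, Differential Integral Equations {\bf 7} (1994), 949--966.
\bibitem{KSVZ} J.~Kemppainen, J.~Siljander, V.~Vergara, and R.~Zacher, Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\R^d$, Math. Ann. {\bf 366} (2016), 941--979.
\bibitem{Ma} F.~Mainardi, {\it Fractional Calculus and Waves in Linear Viscoelasticity}, Imperial College Press, 2010.
\bibitem{MS} M.~M.~Meerschaert and P.~Straka, Inverse stable subordinators, Math. Model. Nat. Phenom. {\bf 8} (2013), 1--16.
\bibitem{RKC} Y.~Ri, K.~Kim, and H.~Choe, Existence of weak solutions for the distributed order time-fractional Navier--Stokes equations, arXiv:2612.14484.
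\bibitem{VZ} V.~Vergara and R.~Zacher, Lyapunov functions and convergence to steady state for differential equations of fractional order, Math. Z. {\bf 259} (2008), 287--309.
\bibitem{ZP1} Y.~Zhou and L.~Peng, On the time-fractional Navier--Stokes equations, Comput. Math. Appl. {\bf 73} (2017), 874--891.
\bibitem{ZP2} Y.~Zhou and L.~Peng, Weak solutions of the time-fractional Navier--Stokes equations and optimal control, Comput. Math. Appl. {\bf 73} (2017), 1016--1027.
\end{thebibliography}

\end{document}
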